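\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lema}{Lemma}[section]
\newcommand{\R}{\mathbb{R}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\dd}{\,\mathrm{d}}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\erfc}{erfc}

\begin{document}
\title{Uniformly convergent thermodynamics of a fermionic model with a non-Hermitian Hamiltonian}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Bebiano, da Provid\^encia, Nishiyama and da Provid\^encia approximated the mean energy and particle number of a non-Hermitian fermionic model at high temperature by three Euler-Maclaurin terms. We replace these approximations by exact series with elementary coefficients. After $K$ terms the error is at most an explicit constant times $2^{-K}$, for every temperature $T$ and chemical potential $\mu$. The same series are asymptotic to all orders as $T\to\infty$. We also find the best uniform accuracy that the Euler-Maclaurin expansion can reach at any order, with its sharp constant. Finally, we compute the norm of every spectral projection in every particle number sector. This gives the exact temperature above which the eigenvector expansion of the Gibbs operator is not absolutely convergent.
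\end{abstract}

\noindent AMS subject classification: 81Q12, 82B10, 41A60, 15A75

\noindent Key words: fermion, non-Hermitian Hamiltonian, spectral projection, partition function, Euler-Maclaurin formula, optimal truncation

\section{Introduction: the model and its partition function}\label{S1}

Let ${\cal A}_m$ be the space of antisymmetric tensors of rank $m$ over $\ell^2$, and let ${\cal H}=\bigoplus_{m\ge0}{\cal A}_m$ be the {\it Fock space}. We write $c_j^\dag,c_j$ $(j\ge1)$ for the creation and annihilation operators, and $N_{op}=\sum_jc_j^\dag c_j$. On the linear span of the standard basis tensors, the operators
$$S_0=\sum_j\left(j-\tfrac34\right)c_j^\dag c_j,\qquad S_+=\tfrac12\sum_j\sqrt{j(2j-1)}\,c_{j+1}^\dag c_j,\qquad S_-=S_+^\dag$$
satisfy $[S_0,S_\pm]=\pm S_\pm$ and $[S_-,S_+]=S_0$. The {\it Hamiltonian} $H$ is the closure of
$$S_0+\gamma(S_+-S_-),\qquad\gamma\in\R.$$
Throughout, $g=\sqrt2\,\gamma$ and $\omega=\sqrt{1+2\gamma^2}$. With $\beta=1/T$ and $\zeta=-\beta\mu$, the {\it partition function}, {\it mean energy} and {\it mean particle number} are
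$$Z=\Tr\e^{-\beta H-\zeta N_{op}},\qquad E=-\frac{\partial\log Z}{\partial\beta},\qquad N=-\frac{\partial\log Z}{\partial\zeta}.$$

This model was introduced in \cite{BPNP}. There $H$ is diagonalized algebraically by pseudo-fermionic operators (Theorem 5.1), and $E$ and $N$ are approximated at high temperature by the Euler-Maclaurin formula (Proposition 7.1). No error bound is given. The authors suggest that the full expansion may be required near the boundary of the physical numerical range of $H+iN_{op}$.

The one-particle Hamiltonian is the even part of the rotated harmonic oscillator, whose spectral projections and semigroup are well understood \cite{Davies,DK,KSTV,Viola}. Fermi gases with equidistant levels, and their shell oscillations, are studied in \cite{Schon,Toms}. The function $Z$ is a $q$-Pochhammer symbol. Its complete asymptotic expansion is classical, see \cite{McIntosh}, and its Borel summation is treated in \cite{Zhang,FR,AM}. Exact completions of that expansion are known in terms of contour integrals \cite{Zhang} and of algebraically convergent products of gamma functions \cite{AR}. The closest work is that of Arabi Ardehali and Rosengren \cite{AR}. Their uniform expansion is divergent and is stated for bounded fugacity, and they treat its optimal truncation heuristically.

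Our main result, Theorem \ref{main}, is an expansion which is asymptotic to all orders and also converges geometrically, uniformly in the whole half-plane $T>0$, $\mu\in\R$. We know of no earlier expansion with both properties. Theorem \ref{barrier} shows that the Euler-Maclaurin expansion cannot achieve this. Its least uniform error for $N$ is asymptotic to $(4\pi T/\omega)\e^{-2\pi^2T/\omega}$, and its error for $E$ is unbounded in $\mu$ at every order.

The plan is the following. Section \ref{S2} analyzes a family of tridiagonal matrices. Section \ref{S3} decomposes $H$ into these matrices, computes the norms of its spectral projections and justifies the trace defining $Z$. Section \ref{S4} contains the convergent expansions. Section \ref{S5} determines the accuracy of the Euler-Maclaurin formula, and also proves a corrected form of a heuristic estimate of \cite{AR}. Section \ref{S6} concludes.

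\section{A family of non-Hermitian tridiagonal matrices}\label{S2}

Let $\kappa>0$, let $v_0,v_1,\ldots$ be an orthonormal basis of $\ell^2$, and put $a_n=\sqrt{(n+1)(n+2\kappa)}$. Define
$$\widehat S_0v_n=(n+\kappa)v_n,\qquad\widehat S_+v_n=\frac{a_n}{\sqrt2}\,v_{n+1},\qquad\widehat S_-=\widehat S_+^{\,T}.$$
Let $\widehat H_\kappa$ be the closure of $\widehat S_0+\gamma(\widehat S_+-\widehat S_-)$ from the span of the $v_n$. The matrix studied in \cite{BPNP} is $\widehat H_{1/4}$. For that value of $\kappa$, formula (\ref{norm}) below is equivalent to the Legendre polynomial formula in \cite[Appendix B]{KSTV}. The appearance of Jacobi polynomials $P_n^{(a,b)}$ in $su(1,1)$ matrix elements goes back to Bargmann \cite{Barg}. The identities for orthogonal polynomials that we use are in \cite[Chapter 18]{DLMF}.

\begin{pro}\label{P2}
The operator $\widehat H_\kappa$ is m-sectorial with compact resolvent, and on its domain
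\begin{equation}\label{sector}
\re\langle\widehat H_\kappa u,u\rangle=\|\widehat S_0^{1/2}u\|^2,\qquad|\im\langle\widehat H_\kappa u,u\rangle|\le|g|\,\|\widehat S_0^{1/2}u\|^2.
\end{equation}
Its spectrum consists of the algebraically simple eigenvalues $\omega(n+\kappa)$, $n\ge0$, and its eigenvectors span a dense subspace. The $n$th Riesz projection has norm
\begin{equation}\label{norm}
\omega^{2(n+\kappa)}\sum_{j=0}^n\binom nj\binom{n+2\kappa-1}{j}\left(\frac g\omega\right)^{2j}=\omega^{2\kappa}P_n^{(0,2\kappa-1)}(1+2g^2).
\end{equation}
\end{pro}

\begin{proof}
Put $\alpha=2\kappa-1$. The Laguerre functions
$$\phi_n(r)=\sqrt{n!/\Gamma(n+2\kappa)}\,L_n^{(\alpha)}(r)\,\e^{-r/2}$$
form an orthonormal basis of $L^2(\R_+,r^\alpha\dd r)$. With $D=-r\partial_r^2-2\kappa\partial_r$, their differential equation and recurrence give
$$(D+r/4)\phi_n=(n+\kappa)\phi_n,\qquad(D-r/4)\phi_n=\tfrac12(a_n\phi_{n+1}+a_{n-1}\phi_{n-1}).$$
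Identify $v_n$ with $(-i)^n\phi_n$ and write $1+ig=\omega\e^{i\theta}$ with $|\theta|<\pi/2$. On the span of the $v_n$ we then have $\widehat S_0=D+r/4$ and
\begin{equation}\label{diff}
\widehat H_\kappa=(1-ig)D+(1+ig)r/4=\omega\left(\e^{-i\theta}D+\e^{i\theta}r/4\right).
\end{equation}
Both $D$ and $r$ are nonnegative, so (\ref{sector}) holds on this span, and it extends to the closure.

Consider the functions $Q(r)\e^{-cr}$, with $Q$ a polynomial and $\re c>0$. On their span, $D$ and $r$ act as symmetric operators and leave the span invariant. Applying powers of $D+r/4$ shows that the Laguerre coefficients of these functions decay faster than any power. Hence they lie in the domain of $\widehat H_\kappa$, and (\ref{diff}) holds for them. In particular, $\psi_n(r)=\phi_n(\e^{i\theta}r)$ is an eigenvector with eigenvalue $\omega(n+\kappa)$.

The span of the $\psi_n$ is dense, because a dilation and a unimodular multiplier map it onto the span of the $\phi_n$. Thus $1+\widehat H_\kappa$ has dense range, and $\widehat H_\kappa$ is m-sectorial. By (\ref{sector}), $\widehat S_0^{1/2}(1+\widehat H_\kappa)^{-1}$ is bounded, so the resolvent is compact. The Riesz projection of any further eigenvalue would annihilate all the $\psi_n$, so there is none.

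Rotating the contour gives $\int_0^\infty\psi_k\psi_nr^\alpha\dd r=\e^{-2i\kappa\theta}\delta_{kn}$. By density, the $n$th Riesz projection is therefore
$$u\mapsto\e^{2i\kappa\theta}\psi_n\int_0^\infty u\,\psi_nr^\alpha\dd r,$$
which has rank one and norm $\|\psi_n\|^2$. In the integral for $\|\psi_n\|^2$ substitute $r=\omega s$, and use
$$L_n^{(\alpha)}(\lambda s)=\sum_{j=0}^n\binom{n+\alpha}{j}(1-\lambda)^j\lambda^{n-j}L_{n-j}^{(\alpha)}(s),\qquad\lambda=1+ig.$$
For the weight $s^\alpha\e^{-s}$, the squared norms of $L_{n-j}^{(\alpha)}$ and $L_n^{(\alpha)}$ have ratio $\binom nj/\binom{n+\alpha}j$. Orthogonality now gives the left side of (\ref{norm}). The equality in (\ref{norm}) is the explicit sum for the Jacobi polynomial.
\end{proof}

\section{Spectral projections of the fermionic model}\label{S3}

For $m\ge1$, the least eigenvalue of $S_0$ on ${\cal A}_m$ is
$$\kappa_m=\sum_{j=1}^m\left(j-\tfrac34\right)=\frac{m(2m-1)}4.$$

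\begin{teor}\label{spec}
The operator $H$ is m-sectorial with compact resolvent. For $m\ge1$, its spectrum on ${\cal A}_m$ consists of the semisimple eigenvalues $E_{m,n}=\omega(\kappa_m+n)$, $n\ge0$. Their Riesz projections satisfy
\begin{equation}\label{Pmn}
\|\Pi_{m,n}\|=(1+2\gamma^2)^{\kappa_m}\,P_n^{(0,2\kappa_m-1)}(1+4\gamma^2).
\end{equation}
If $\cosh(\beta\omega/2)=\omega\cosh(\tau/2)$ for some $\tau>0$, then
\begin{equation}\label{sum}
\sum_{n\ge0}\e^{-\beta E_{m,n}}\|\Pi_{m,n}\|=\frac{\e^{-\kappa_m\tau}}{1-\e^{-\tau}}.
\end{equation}
If $\cosh(\beta\omega/2)\le\omega$, this series diverges.
\end{teor}

\begin{proof}
Let $W_n\subset{\cal A}_m$ be the eigenspace of $S_0$ for the eigenvalue $\kappa_m+n$. It is finite dimensional, and $W_n=S_+W_{n-1}\oplus\ker(S_-|_{W_n})$. Choose orthonormal bases of these kernels, apply the powers of $S_+$, and normalize. By the commutation relations, we obtain mutually orthogonal chains on which $S_0,S_\pm$ act as in Section \ref{S2}. So $H|_{{\cal A}_m}$ is an orthogonal sum of operators $\widehat H_\kappa$ with $\kappa-\kappa_m\in\{0,1,2,\ldots\}$, and $\kappa=\kappa_m$ occurs.

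Proposition \ref{P2} now gives m-sectoriality, and (\ref{sector}) holds for $H$ and $S_0$. Since $S_0$ has compact resolvent on $\cal H$, so has $H$. The description of the spectrum follows.

The norm of $\Pi_{m,n}$ is the largest of the norms (\ref{norm}) over the chains, taken at the index $d-\kappa$, where $d=\kappa_m+n$. We have
$$\binom{d-\kappa}j\binom{d+\kappa-1}j=\frac1{j!^2}\prod_{l=0}^{j-1}\big[(d-l)(d-l-1)-\kappa(\kappa-1)\big].$$
For $j\le d-\kappa$ each factor is positive, and it decreases by $2\kappa$ when $\kappa$ is replaced by $\kappa+1$. The number of terms in (\ref{norm}) also decreases, while the prefactor $\omega^{2d}$ is unchanged. The maximum is thus attained at $\kappa=\kappa_m$, which proves (\ref{Pmn}).

Put $q=\e^{-\beta\omega}$ and $Q=\sqrt{(1+q)^2-4\omega^2q}$. For small $q$, Jacobi's generating function reads
$$\sum_{n\ge0}P_n^{(0,2\kappa-1)}(2\omega^2-1)\,q^n=\frac1Q\left(\frac2{1+q+Q}\right)^{2\kappa-1}.$$
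The coefficients are positive, so by Pringsheim's theorem the identity persists up to the first positive zero of $Q$. In that range,
$$Q=2\omega\sqrt q\,\sinh(\tau/2),\qquad1+q+Q=2\omega\sqrt q\,\e^{\tau/2}.$$
Multiplying by $(\omega^2q)^{\kappa}$ with $\kappa=\kappa_m$ gives (\ref{sum}). The right side of (\ref{sum}) tends to infinity as $\tau\downarrow0$, and the left side increases with $q$. This proves the last claim.
\end{proof}

The right side of (\ref{sum}), multiplied by $\e^{-\zeta m}$, is summable over $m$. So, for $\gamma\ne0$ and any $\mu$, the eigenvector expansion of the Gibbs operator converges absolutely in norm exactly when
$$T<\frac{\omega}{2\operatorname{arsinh}(\sqrt2\,|\gamma|)}.$$
The one-particle threshold is due to Davies and Kuijlaars \cite{Davies,DK}. Theorem \ref{spec} shows that it is the same in every sector. At high temperature, then, the formula for $Z$ needs a separate argument.

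\begin{pro}\label{trace}
For all $\beta>0$ and $\zeta\in\R$, the operator $\e^{-\beta H-\zeta N_{op}}=\bigoplus_m\e^{-\zeta m}\e^{-\beta H}|_{{\cal A}_m}$ is of trace class on $\cal H$, and
$$Z=\prod_{n\ge0}\left(1+\e^{-\zeta-\beta\omega(n+1/4)}\right).$$
\end{pro}

\begin{proof}
Write $\widehat H=\widehat H_{1/4}$. The operator $\widehat S_0^{-1/2}$ lies in the Schatten class of order 3. Hence so does $(1+\widehat H)^{-1}$, and $(1+\widehat H)^{-3}$ is of trace class. The semigroup is holomorphic, so $(1+\widehat H)^3\e^{-\beta\widehat H}$ is bounded. Therefore $X=\e^{-\zeta}\e^{-\beta\widehat H}$ is of trace class.

On ${\cal A}_m$ the Gibbs operator equals $\wedge^mX$, since the two agree on exterior products of the $\psi_n$, which span a dense subspace. Now use $\|\wedge^mX\|_1\le\|X\|_1^m/m!$ and $\sum_m\Tr\wedge^mX=\prod_n(1+\lambda_n)$, where the $\lambda_n$ are the eigenvalues of $X$ with algebraic multiplicity \cite[Chapter 3]{Simon}.
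\end{proof}

\section{Statistical thermodynamics at all temperatures}\label{S4}

We use the variables
$$t=\beta\omega,\qquad x=-\zeta-\frac t4=\beta\left(\mu-\frac\omega4\right),\qquad\Omega=\frac{2\pi}t,$$
and the functions
$$f(x)=\log(1+\e^x),\qquad F(x)=\int_{-\infty}^xf(s)\dd s=-{\rm Li}_2(-\e^x).$$
By Proposition \ref{trace},
\begin{equation}\label{basic}
\log Z=\sum_{n\ge0}f(x-nt),\qquad N=\partial_x\log Z,\qquad E=\omega\left(\tfrac14\partial_x-\partial_t\right)\log Z.
\end{equation}
Let $\sigma(v)=\frac12-\{v\}$, where $\{v\}$ is the fractional part of $v$, and put
$$G(x,t)=\log Z-\frac{F(x)}t-\frac{f(x)}2,\qquad\Theta(x,t)=-\sum_{n\ge1}\frac{\cos n\Omega x}{n\sinh\pi n\Omega}.$$
In closed form, $\e^\Theta=\vartheta_4(\Omega x/2,\e^{-\pi\Omega})/\prod_{n\ge1}(1-\e^{-2\pi n\Omega})$, where $\vartheta_4$ is Jacobi's theta function. The second identity of the next lemma is classical: it combines Jacobi's triple product with his modular transformation. We include a short proof.

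\begin{lema}\label{L1}
For all $x\in\R$ and $t>0$,
\begin{equation}\label{refl}
G(x,t)=\int_0^\infty\sigma(u/t)f'(x-u)\dd u,\qquad G(x,t)+G(-x,t)=\frac t{12}+\Theta(x,t).
\end{equation}
\end{lema}

\begin{proof}
Since $f(x-nt)=\int_{nt}^\infty f'(x-u)\dd u$, we have $\log Z=\int_0^\infty\lceil u/t\rceil f'(x-u)\dd u$. The first identity follows from $\lceil v\rceil=v+\frac12+\sigma(v)$, valid for non-integer $v$. Integrating by parts,
\begin{equation}\label{parts}
G(x,t)=\int_0^\infty\left[\frac t{12}-\frac t2B_2(\{u/t\})\right]f''(x-u)\dd u,
\end{equation}
where $B_2$ is the second Bernoulli polynomial. The bracket is even in $u$, and $f''$ is even. So $G(x,t)+G(-x,t)$ is the same integral taken over $\R$. To evaluate it, insert
$$B_2(\{v\})=\sum_{n\ge1}\frac{\cos2\pi nv}{\pi^2n^2},\qquad\int_\R\e^{isu}f''(u)\dd u=\frac{\pi s}{\sinh\pi s}.\qedhere$$
\end{proof}

We shall expand $G$ in powers of $f'(x)$, the occupation of the lowest level. This is Euler's transformation of the fugacity series of $G$. The coefficients are the elementary functions
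$$C_k(t)=\sum_{j=1}^k(-1)^{j-1}\binom kj\left(\frac12\coth\frac{jt}2-\frac1{jt}\right).$$
These sums, and the Fourier series (\ref{fourier}) below, are known from the study of the maximum of $k$ geometric random variables \cite{SR,Eis}. We need bounds which are uniform in both $k$ and $t$. Put $\rho_0=1$ and
$$\rho_K=\prod_{j=2}^{K+1}\left(1+\frac{\Omega^2}{j^2}\right)^{-1/2}\le\min\left\{1,\ (K+1)!\left(\frac t{2\pi}\right)^K\right\}.$$

\begin{lema}\label{L2}
For all $k\ge1$ and $t>0$,
$$|C_k(t)|\le\min\left\{\frac12,\frac{t\rho_{k-1}}{12}\right\},\qquad|C_k'(t)|\le\frac{k\rho_{k-1}}{12}.$$
\end{lema}

\begin{proof}
Consider the probability density on $\R_+$
$$w_k(u)=k\e^{-u}(1-\e^{-u})^{k-1}=\sum_{j=1}^k(-1)^{j-1}\binom kj\,j\e^{-ju}.$$
Since $\int_0^\infty\sigma(u/t)\,j\e^{-ju}\dd u=\frac12\coth\frac{jt}2-\frac1{jt}$, we have
\begin{equation}\label{Ck}
C_k(t)=\int_0^\infty\sigma(u/t)\,w_k(u)\dd u.
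\end{equation}
Hence $|C_k|\le\frac12$. The series $\sigma(v)=\sum_{n\ge1}\sin(2\pi nv)/(\pi n)$ has bounded partial sums, so it may be integrated termwise. By the beta integral,
\begin{equation}\label{fourier}
C_k(t)=\sum_{n\ge1}\frac{\im\chi_k(n\Omega)}{\pi n},\qquad\chi_k(s)=\int_0^\infty\e^{isu}w_k(u)\dd u=\prod_{j=1}^k\frac j{j-is}.
\end{equation}
At $s=n\Omega$, the factor $j=1$ has modulus at most $1/(n\Omega)$, and the product of the others has modulus at most $\rho_{k-1}$. Thus
$$\sum_{n\ge1}\frac{|\chi_k(n\Omega)|}{\pi n}\le\frac{\pi\rho_{k-1}}{6\Omega}=\frac{t\rho_{k-1}}{12}.$$
Logarithmic differentiation gives $|s\chi_k'(s)|\le k|\chi_k(s)|$. So (\ref{fourier}) may be differentiated termwise in $t$, and this multiplies the last bound by $k/t$.
\end{proof}

\begin{teor}\label{main}
Let $T>0$ and $\mu,\gamma\in\R$. Put $p=1/(1+\e^{|x|})\le\frac12$. Let $h=0$ if $x\le0$, and $h=1$ if $x>0$. Then
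\begin{align}
\log Z&=\frac{F(x)}t+\frac{f(x)}2+h\left(\frac t{12}+\Theta\right)+(-1)^h\sum_{k\ge1}\frac{C_k(t)}k\,p^k,\label{mZ}\\
N&=\frac{f(x)}t+\frac{f'(x)}2+h\,\partial_x\Theta+(1-p)\sum_{k\ge1}C_k(t)\,p^k,\label{mN}\\
\frac E\omega&=\frac N4+\frac{F(x)}{t^2}-h\left(\frac1{12}+\partial_t\Theta\right)-(-1)^h\sum_{k\ge1}\frac{C_k'(t)}k\,p^k.\label{mE}
\end{align}
For $K\ge0$, let $\Delta_K$ denote the error made by keeping only the terms $k\le K$, also in the term $N/4$ of (\ref{mE}). With $b_K=\min\{\frac12,t\rho_K/12\}$,
$$|\Delta_K\log Z|\le\frac{2b_K}{K+1}\,p^{K+1},\qquad|\Delta_KN|\le b_K\,p^{K+1},$$
$$|\Delta_KE|\le\omega\left(\frac{b_K}4+\frac{\rho_K}6\right)p^{K+1}.$$
In particular, for all $T$ and $\mu$,
\begin{equation}\label{unif}
|\Delta_K\log Z|\le\frac{2^{-K}}{2(K+1)},\qquad|\Delta_KN|\le\frac{2^{-K}}4,\qquad|\Delta_KE|\le\frac{7\omega}{48}\,2^{-K}.
\end{equation}
For fixed $K$ and $t\to0$, the three errors are $O(t^{K+1})$, $O(t^{K+1})$ and $O(\omega t^K)$, uniformly in $\mu\in\R$.
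\end{teor}

\begin{proof}
Let $x$ be any real number and put $P=f'(x)\in(0,1)$. For $u\ge0$,
$$f'(x-u)=\frac{P\e^{-u}}{1-P(1-\e^{-u})}=\sum_{k\ge1}\frac{P^k}k\,w_k(u).$$
The terms are nonnegative and $\sigma$ is bounded, so (\ref{refl}) and (\ref{Ck}) give $G=\sum_kC_kP^k/k$. By Lemma \ref{L2}, this series can be differentiated termwise. Since $\partial_xP=P(1-P)$,
$$\partial_xG=(1-P)\sum_{k\ge1}C_kP^k,\qquad\partial_tG=\sum_{k\ge1}\frac{C_k'}k\,P^k.$$
For $x\le0$ we have $P=p$, and (\ref{basic}) yields (\ref{mZ})--(\ref{mE}). For $x>0$, write $G(x,t)=t/12+\Theta(x,t)-G(-x,t)$ and apply the same expansions at $-x$, where $f'(-x)=p$.

The numbers $\rho_K$ decrease with $K$. So Lemma \ref{L2} gives $|C_k|\le b_K$ and $|C_k'|/k\le\rho_K/12$ for all $k>K$. The error bounds follow from
$$\sum_{k>K}p^k=\frac{p^{K+1}}{1-p}\le2p^{K+1}.$$
The last assertions follow from $p\le\frac12$ and the two bounds for $\rho_K$.
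\end{proof}

We add three observations.

1. The third term of the Euler-Maclaurin formula for $\log Z$ is $tf'(x)/12$. For $x\le0$, the case $K=1$ of (\ref{mZ}) just replaces $t/12$ by $\frac12\coth\frac t2-\frac1t$. The error in $N$ is then at most $p^2\min\{\frac12,t^2/(12\pi)\}$.

2. The function $\Theta$ can also be evaluated at a uniform geometric rate. Its Fourier series converges with ratio $\e^{-2\pi^2/t}$. Alternatively, reduce to $|x|\le t/2$ by periodicity and use (\ref{refl}) with the sums (\ref{basic}), which converge with ratio $\e^{-t}$. One of the two ratios is at most $\e^{-\pi\sqrt2}<0.012$.

3. If $T\to0$ with $\mu\ne\omega/4$ fixed, then $p\le\e^{-|\mu-\omega/4|/T}$. Every truncation, even $K=0$, is then exponentially accurate.

\section{The accuracy of the Euler-Maclaurin formula}\label{S5}

For $M\ge1$, the Euler-Maclaurin approximation to $\log Z$ with $M$ Bernoulli terms has error
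$$R_M(x,t)=G(x,t)-\sum_{j=1}^M\frac{B_{2j}}{(2j)!}\,t^{2j-1}f^{(2j-1)}(x).$$
The resulting errors in $N$ and $E$ are
$$\delta_MN=\partial_xR_M,\qquad\delta_ME=\omega\left(\tfrac14\partial_x-\partial_t\right)R_M.$$
After some signs are corrected, the approximation to $\log Z$ in \cite{BPNP} has error $R_1(x+t,t)$. The shift of $x$ does not affect part (ii) of Theorem \ref{barrier}.

The next lemma is an instance of Berry's error function smoothing of a Stokes discontinuity \cite{Berry}, which is treated for Stirling's series in \cite{PW}. We give a direct proof that is uniform on the whole real line and covers derivatives. For a set $\Lambda$ of positive integers containing 1, and an even integer $\nu\ge2$, let
$$J(\xi,A)=\frac{2(\nu-1)!}{\pi A^{\nu-1}}\sum_{n\ge1}\sum_{l\in\Lambda}n^{-\nu}\int_{-\infty}^\xi\cos\big(nA(\xi-v)\big)\,\re(l+iv)^{-\nu}\dd v.$$

\begin{lema}\label{L3}
Put ${\cal E}=\erfc(-\xi\sqrt{A/2})$ and ${\cal D}=\xi\partial_\xi-A\partial_A$, with derivatives taken at fixed $\nu$. If $A\to\infty$ and $|\nu-A|\le2$, then, uniformly in $\xi\in\R$,
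\begin{align*}
J&=\e^{-A}\big({\cal E}\cos A\xi+O(A^{-1/2})\big),\\
\partial_\xi J&=-A\e^{-A}\big({\cal E}\sin A\xi+O(A^{-1/2})\big),\\
{\cal D}J&=A\e^{-A}\big({\cal E}\cos A\xi+O(A^{-1/2})\big).
\end{align*}
\end{lema}

\begin{proof}
Let $c$ be the factor in front of the double sum. Then ${\cal D}c=(\nu-1)c$, and Stirling's formula gives $c=\sqrt{8A/\pi}\,\e^{-A}(1+O(1/A))$. For fixed $j\ge0$, the beta integral gives
\begin{equation}\label{mom}
\int_\R|v|^j(1+v^2)^{-\nu/2}\dd v=O(A^{-(j+1)/2}).
\end{equation}
Note that ${\cal D}\e^{inA(\xi-v)}=inAv\,\e^{inA(\xi-v)}$. Rescaling $v$ by $l$, we see that the $(n,l)$ term and its images under $\partial_\xi$ and $\cal D$ are $O(An^{1-\nu}l^{2-\nu})$, uniformly in $\xi$. The terms with $(n,l)\ne(1,1)$ thus contribute $O(cA2^{-\nu})$ to each of the three quantities, which is negligible. What remains of $J$ is $c\re I$, where
$$I=\int_{-\infty}^\xi\e^{iA(\xi-v)}\re(1+iv)^{-\nu}\dd v=\frac{\e^{iA\xi}}2\int_{-\infty}^\xi\left(\overline{\varphi(v)}+\e^{-2iAv}\varphi(v)\right)\dd v$$
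and $\varphi(v)=\e^{iAv}(1+iv)^{-\nu}$.

We have $|\varphi|\le1$ and $\varphi'/\varphi=(i(A-\nu)-Av)/(1+iv)$. So $\int_\R|\varphi'|=O(1)$ by (\ref{mom}). One integration by parts shows that the term $\e^{-2iAv}\varphi$ contributes $O(1/A)$.

For real $v$, $|\log(1+iv)-iv-v^2/2|\le|v|^3/3$. Hence the exponents of $\varphi(v)$ and $\e^{-Av^2/2}$ differ by $O(|v|+A|v|^3)$. From $|\e^a-\e^b|\le|a-b|(|\e^a|+|\e^b|)$ and (\ref{mom}), we get $\int_\R|\varphi-\e^{-Av^2/2}|\dd v=O(1/A)$. Therefore
$$I=\sqrt{\frac\pi{8A}}\,{\cal E}\,\e^{iA\xi}+O(1/A).$$
Finally, $\partial_\xi I=iAI+O(1)$ and, by (\ref{mom}),
$${\cal D}I=\xi\re(1+i\xi)^{-\nu}+iA\int_{-\infty}^\xi v\,\e^{iA(\xi-v)}\re(1+iv)^{-\nu}\dd v=O(1).$$
The three estimates follow.
\end{proof}

\begin{teor}\label{barrier}
Put $A=2\pi^2/t$ and ${\cal E}=\erfc(-x/\sqrt t)$.

{\rm(i)} If $t\to0$ and $|2M-A|\le2$, then, uniformly in $\mu\in\R$,
\begin{align*}
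R_M&=-\e^{-A}\big({\cal E}\cos\Omega x+O(\sqrt t)\big),\\
\delta_MN&=\Omega\,\e^{-A}\big({\cal E}\sin\Omega x+O(\sqrt t)\big),\\
\delta_ME-\mu\,\delta_MN&=\frac{\omega A}t\,\e^{-A}\big({\cal E}\cos\Omega x+O(\sqrt t)\big).
\end{align*}

{\rm(ii)} This order is asymptotically optimal. As $t\to0$,
$$\inf_M\sup_\mu|R_M|=2\e^{-A}\big(1+O(\sqrt t)\big),\qquad\inf_M\sup_\mu|\delta_MN|=\frac{4\pi}t\,\e^{-A}\big(1+O(\sqrt t)\big).$$
Moreover, $\sup_\mu|\delta_ME|=\infty$ for every $M$ and every $t>0$.
\end{teor}

\begin{proof}
Let $\nu=2M$. Repeated integration by parts in (\ref{parts}) gives
$$R_M=-\frac{t^{\nu-1}}{\nu!}\int_0^\infty B_\nu(\{u/t\})f^{(\nu)}(x-u)\dd u.$$
We insert the expansions
\begin{equation}\label{bern}
B_\nu(\{v\})=2(-1)^{M-1}\nu!\sum_{n\ge1}\frac{\cos2\pi nv}{(2\pi n)^\nu},
\end{equation}
$$f^{(\nu)}(s)=2(-1)^{M-1}(\nu-1)!\sum_{l=1,3,5,\ldots}\re(\pi l+is)^{-\nu}.$$
The second comes from the partial fractions of $f'(s)=\frac12+\frac12\tanh\frac s2$. The substitution $x-u=\pi v$ then gives $R_M=-J(x/\pi,A)$, with $\Lambda$ the set of odd positive integers. Also ${\cal D}=x\partial_x+t\partial_t$ and $\mu=\omega(x/t+\frac14)$, so
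$$\delta_ME-\mu\,\delta_MN=-\frac\omega t\,{\cal D}R_M.$$
Part (i) now follows from Lemma \ref{L3}. Since $0<{\cal E}<2$, it gives the upper bounds in (ii).

For the lower bounds, fix any $M$ and $t$. We have $f'(x)+f'(-x)=1$, and $f^{(2j-1)}$ is odd for $j\ge2$. So (\ref{refl}) becomes
$$R_M(x,t)=\Theta(x,t)-R_M(-x,t).$$
As $x\to+\infty$, the function $R_M(-x,t)$ and its first derivatives tend to zero. This follows from the series for $G$ in the proof of Theorem \ref{main}, and from the decay of the derivatives of $f$ at $-\infty$. Since $\Theta$ is periodic in $x$,
$$\sup_x|R_M|\ge\max_x|\Theta|,\qquad\sup_x|\delta_MN|\ge\max_x|\partial_x\Theta|.$$
The right sides do not depend on $M$. They equal $2\e^{-A}(1+O(\e^{-A}))$ and $2\Omega\e^{-A}(1+O(\e^{-A}))$, respectively.

Lastly, as $x\to+\infty$,
$$\delta_ME=\mu\,\partial_x\Theta-\frac\omega t\,{\cal D}\Theta+o(1).$$
Both $\partial_x\Theta$ and ${\cal D}\Theta$ are periodic in $x$, and $\partial_x\Theta$ is not identically zero. Hence $\delta_ME$ is unbounded.
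\end{proof}

Two comparisons with Theorem \ref{main} follow.

1. The optimal Euler-Maclaurin correction is a polynomial in $p$ of degree $K=2M-1=A+O(1)$. For this $K$, comparison of a sum with an integral gives
$$-\log\rho_K\ge\frac\Omega2\int_0^\pi\log(1+s^{-2})\dd s-O(\log\Omega).$$
The coefficient of $\Omega=A/\pi$ is $\arctan\pi+\frac\pi2\log(1+\pi^{-2})>1.41$, and $\log2+1.41/\pi>1.14$. So, at the same degree, the errors in Theorem \ref{main} are $O(\e^{-1.14A})$. This is exponentially smaller than the optimum in Theorem \ref{barrier}.

2. The least energy compatible with a given mean particle number is described by the polygon through the points $(m,\omega\kappa_m)$, $m\ge0$. This is the lower boundary of the physical numerical range of \cite{BPNP}. As $T\to0$ with $\mu>\omega/4$ fixed, every Euler-Maclaurin truncation tends to
$$N=\frac\mu\omega+\frac14,\qquad E=\omega\left(\frac{N^2}2-\frac N4+\frac1{24}\right).$$
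At half-integer $N$ this point lies $\omega/12$ below the polygon. Further Euler-Maclaurin terms therefore cannot describe the boundary, whereas (\ref{unif}) holds up to it.

\subsection{The expansion of Arabi Ardehali and Rosengren}

Lemma \ref{L3} also applies to the uniform expansion of $\log\prod_{n\ge0}(1-\e^{-y-nt})$ in \cite[Corollary 2]{AR}. It is shown there that, for $y,t>0$, the error after $M$ Bernoulli terms is
$${\cal R}_M(y,t)=-\sum_{l\ne0}s_M\left(\frac{y+2\pi il}t\right),$$
where $s_M(w)$ is the remainder of Stirling's series for $\log\Gamma(w)$ after $M$ Bernoulli terms. For small $y$, the heuristic analysis in \cite[Section 5]{AR} proposes the order $2M\approx4\pi^2/t$ and an error of at most about $\pi^{-3/2}\sqrt{2t}\,\e^{-4\pi^2/t}$.

\begin{pro}
If $t\to0$ and $|2M-4\pi^2/t|\le2$, then, uniformly in $y>0$,
$${\cal R}_M(y,t)=-\e^{-4\pi^2/t}\left(\erfc\Big(\frac y{\sqrt{2t}}\Big)\cos\frac{2\pi y}t+O(\sqrt t)\right).$$
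\end{pro}

\begin{proof}
With $\nu=2M$, we have $s_M(w)=-\nu^{-1}\int_0^\infty B_\nu(\{u\})(w+u)^{-\nu}\dd u$ for $\re w>0$ \cite[Chapter 8]{Olver}. Insert (\ref{bern}), pair $l$ with $-l$, and substitute $y+tu=-2\pi v$. This gives ${\cal R}_M=-J(-y/2\pi,4\pi^2/t)$, with $\Lambda$ the set of all positive integers. Now apply Lemma \ref{L3}.
\end{proof}

This proves the predicted exponent and corrects the prefactor. At the proposed order and for $y=o(t)$, the error is asymptotic to $-\e^{-4\pi^2/t}$, with no factor $\sqrt t$.

\section{Conclusions}\label{S6}

The high temperature approximations of \cite{BPNP} have been replaced by exact series for $\log Z$, $N$ and $E$. Their errors are explicit and decay geometrically, uniformly in temperature and chemical potential. The Euler-Maclaurin expansion has a positive least uniform error, which we have determined asymptotically. It is caused by shell oscillations, which switch on through an error function as $\mu$ crosses the lowest level. On the spectral side, the norms of the many-fermion spectral projections are given by Jacobi polynomials. For $\gamma\ne0$ they yield a sharp temperature threshold for the eigenvector expansion of the Gibbs operator, although this operator is of trace class at every temperature.

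\end{document}
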